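\documentclass[11pt,leqno]{article}
\usepackage{mathrsfs,amssymb,amsthm,amsmath,natbib}
\usepackage[margin=1.1in]{geometry}

\def\d{\mathrm{d}}
\def\Y{\mathcal{Y}}
\def\Z{\mathbb{Z}_+}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\Gfv{\mathbb{A}}
\def\Gdw{\mathbb{B}}
\def\la{\langle}
\def\ra{\rangle}
\def\mm{\mathbf{m}}
\def\nn{\mathbf{n}}
\def\ee{\mathbf{e}}
\def\yy{\mathbf{y}}
\def\one{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A.\arabic{applemma}}

\title{\bf Filtering hidden Markov measures without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{.8\textwidth}
\footnotesize\noindent
We give a short proof of the theorems of Papaspiliopoulos, Ruggiero and Span\`o according to which Fleming--Viot and Dawson--Watanabe diffusions carry posterior Dirichlet and gamma laws into explicit finite mixtures of such laws. In the first model, the posterior is itself stationary once the observed types are added to the mutation measure. The two generators differ by a first order term, and one integration by parts against an exponential density turns this term into the generator of a death process. In the second model, the result is the binomial theorem applied to a Laplace functional. Neither argument uses reversibility, a duality relation or finite dimensional projections of the signal. The base measure and the observed values are arbitrary, and the full filtering recursions follow.
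\end{minipage}
\end{center}

\section{Introduction}

\subsection{Hidden Markov measures}

In a hidden Markov model, a Markov process $X_t$, the \emph{signal}, is seen only through data collected at times $t_0<t_1<\cdots$. Given the signal, the batches of data are independent, and the law of the $n$th depends on $X_{t_n}$ alone. The \emph{filter} is the conditional law of $X_{t_n}$ given everything observed up to $t_n$. \cite{PRS14}, henceforth PRS, computed it for two signals whose states are measures: a Fleming--Viot (FV) process observed through random samples, and a Dawson--Watanabe (DW) process observed through Poisson configurations. Their main results, Theorems 3.3 and 4.3 there, state that a posterior Dirichlet or gamma law evolves into a finite mixture, whose components retain subsets of the observations.

Existing proofs of this kind of result mostly follow one strand of work. \cite{CG09} treated the Wright--Fisher diffusion with two types, using reversibility to let the semigroup act on the density of the posterior with respect to the prior. \cite{PR14} recognised this density as a duality function between the signal and a death process, and covered finitely many types. For random measures there is in general no such density, since the posterior puts an atom at each observed value and the prior need not. PRS therefore project the signal onto a finite partition, apply duality and reversibility there, and verify that the resulting mixtures are consistent across partitions. The same route is taken in \cite{PRS16} and, for smoothing, in \cite{ALR23}. The recent extension to subordinated signals by \cite{JS26} also rests on duality. A separate strand links pairs of Markov processes by \emph{intertwining} relations \citep{RP81,CPY98}. Close to our setting are \cite{MP19}, who connect Laguerre diffusions with birth and death chains through gamma kernels, and \cite{H17}, who connects a Wright--Fisher diffusion with a pure birth process.

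In this paper we work with the posterior laws themselves, so that densities and partitions are never needed. For the FV process we combine two observations. First, the posterior is the stationary law of a second FV process, whose generator exceeds that of the signal by a drift towards each observed value. Second, adding an observation to a Dirichlet process amounts to following the corresponding drift for an exponential time. Together they give an intertwining with the death process in the two lines of \eqref{key}, which is the step that we believe to be new. This proves Theorem \ref{thm: FV}. For the DW process, Theorem \ref{thm: DW} is obtained by composing two Laplace functionals. This is a standard type of calculation for branching processes, and transforms were used by \cite{LS11} to obtain gamma mixtures in a related one dimensional filtering problem.

We take as known the existence of the two signals and the elementary properties of Dirichlet and gamma random measures listed in Sections \ref{sec: DP} and \ref{sec: gamma}. The three classical facts about the dynamics that we use are proved in the Appendix.

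\subsection{Notations}

The type space $\Y$ is Polish, and $C_b(\Y)$ is the set of bounded continuous functions on it. For a finite measure $\gamma$ on $\Y$ we write $\la f,\gamma\ra=\int f\,\d\gamma$ and $|\gamma|=\gamma(\Y)$. If $\nu$ is the law of a finite random measure $x$, then $\nu(\varphi)$ is the mean of $\varphi(x)$. Recall that $\nu$ is determined by the laws of the variables $\la f,x\ra$, for $0\le f\in C_b(\Y)$.

We fix a finite measure $\alpha$ with $\theta=|\alpha|>0$ and distinct points $y_1^*,\ldots,y_K^*\in\Y$. The measure may have atoms, and the points need not lie in its support. For $\mm\in\Z^K$ put $|\mm|=\sum_i m_i$ and
\begin{equation*}
\alpha_\mm=\alpha+\sum_{i=1}^K m_i\delta_{y_i^*},\qquad
H(\nn;\mm)=\binom{|\mm|}{|\nn|}^{-1}\prod_{i=1}^K\binom{m_i}{n_i},\quad \nn\le\mm,
\end{equation*}
where $\Z^K$ is ordered coordinatewise. The $i$th unit vector is $\ee_i$, and $(a)_k=a(a+1)\cdots(a+k-1)$, with $(a)_0=1$. For a sample $\yy=(y_1,\ldots,y_\ell)$ we set $\delta_\yy=\sum_j\delta_{y_j}$.

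\section{Computable filtering and intertwining}

Let $P_t$ be the transition kernel of the signal. The filter is obtained by alternating the \emph{prediction operator} $\psi_t(\nu)=\int\nu(\d x)P_t(x,\cdot)$ and the \emph{update operator} $\phi_\yy$, which sends a prior to the posterior given the data $\yy$. It is computable when both act explicitly on a family of finite mixtures.

Our signals have continuous paths and solve the martingale problem for an operator $\A$, their generator. In particular, every test function $\varphi$ satisfies
\begin{equation}\label{dynkin}
P_t\varphi=\varphi+\int_0^tP_u\A\varphi\,\d u .
\end{equation}
The following standard Lemma passes from generators to semigroups; compare the treatment of polynomial processes in \cite{CKT12}.

\begin{lemma}\label{lemma: intertwining}
Let $V$ be a finite dimensional space of bounded test functions with $\A V\subset V$. Suppose that finitely many laws $\mu_\nn$ and a matrix $Q$ satisfy $\mu_\nn(\A\varphi)=\sum_{\nn'}Q_{\nn,\nn'}\mu_{\nn'}(\varphi)$ for all $\nn$ and all $\varphi\in V$. Then $\psi_t(\mu_\mm)$ and $\sum_\nn(e^{tQ})_{\mm,\nn}\mu_\nn$ agree on $V$.
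\end{lemma}

\begin{proof}
For each $x$, \eqref{dynkin} is a linear differential equation for the functional $\varphi\mapsto P_t\varphi(x)$ on $V$, so $P_t=e^{t\A}$ on $V$. The map $\Lambda\varphi=(\mu_\nn(\varphi))_\nn$ satisfies $\Lambda\A=Q\Lambda$, hence $\Lambda e^{t\A}=e^{tQ}\Lambda$.
\end{proof}

\section{Filtering Fleming--Viot processes}

\subsection{The static model: Dirichlet process}\label{sec: DP}

For a finite measure $\gamma\ne0$, let $\Pi_\gamma$ be the law of the Dirichlet process with parameter $\gamma$ \citep{F73}. This is the law of $z/|z|$ when $z$ is a gamma random measure with shape $\gamma$, and $z/|z|$ is independent of $|z|$. We use two familiar properties.
\begin{itemize}
\item \emph{Conjugacy}: the joint law of $x\sim\Pi_\gamma$ and a sample $\yy$ of size $\ell$ from $x$ is
\begin{equation}\label{DP conjugacy}
\Pi_\gamma(\d x)\,x^{\otimes\ell}(\d\yy)=\frac{U_\gamma(\d\yy)}{(|\gamma|)_\ell}\,\Pi_{\gamma+\delta_\yy}(\d x),
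\qquad
U_\gamma(\d\yy)=\prod_{j=1}^\ell\Big(\gamma+\sum_{h<j}\delta_{y_h}\Big)(\d y_j).
\end{equation}
\item \emph{Addition of an atom}: if $x\sim\Pi_\gamma$ and $W\sim\mathrm{Beta}(|\gamma|,1)$ are independent, then
\begin{equation}\label{atom}
Wx+(1-W)\delta_y\sim\Pi_{\gamma+\delta_y},\qquad y\in\Y.
\end{equation}
\end{itemize}
The first is due to \cite{F73}. The second, used for example by \cite{S94}, follows on normalising $z+\xi\delta_y$, where $z$ has unit rate and $\xi$ is an independent standard exponential variable.

By a \emph{polynomial} we mean a function $\varphi(x)=F(\la f_1,x\ra,\ldots,\la f_k,x\ra)$ of a probability measure $x$, with $F$ an ordinary polynomial and $f_i\in C_b(\Y)$. Write $F_i$ and $F_{ij}$ for the partial derivatives of $F$ at this argument. The derivative of $\varphi$ in the direction $\delta_y-x$ is the polynomial
\begin{equation*}
D_y\varphi(x)=\sum_{i}\big(f_i(y)-\la f_i,x\ra\big)F_i .
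\end{equation*}
This is the usual gradient for Dirichlet processes; see \cite{GR21} and \cite{LP26}. On average it acts as a difference in the parameter.

\begin{lemma}\label{lemma: parts}
For every polynomial $\varphi$ and every $y\in\Y$,
\begin{equation*}
\Pi_{\gamma+\delta_y}(D_y\varphi)=|\gamma|\,\big[\Pi_{\gamma+\delta_y}(\varphi)-\Pi_\gamma(\varphi)\big].
\end{equation*}
\end{lemma}

\begin{proof}
Along the path $x_r=e^{-r}x+(1-e^{-r})\delta_y$ we have $\frac{\d}{\d r}\varphi(x_r)=D_y\varphi(x_r)$. If $R$ is exponential with rate $|\gamma|$, integration by parts therefore gives
\begin{equation*}
\E[D_y\varphi(x_R)]=|\gamma|\,\E[\varphi(x_R)-\varphi(x)].
\end{equation*}
Take $x\sim\Pi_\gamma$ independent of $R$. Since $e^{-R}\sim\mathrm{Beta}(|\gamma|,1)$, \eqref{atom} shows that $x_R\sim\Pi_{\gamma+\delta_y}$.
\end{proof}

\subsection{The signal: Fleming--Viot process}

The FV process with parent independent mutation measure $\gamma$ takes values in the probability measures on $\Y$. Its generator acts on polynomials by
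\begin{equation}\label{FV generator}
\Gfv_\gamma\varphi(x)=\frac12\sum_{i,j}\big(\la f_if_j,x\ra-\la f_i,x\ra\la f_j,x\ra\big)F_{ij}
+\frac12\int_\Y D_y\varphi(x)\,\gamma(\d y).
\end{equation}
See \cite{EK93}. We need only that
\begin{equation}\label{two facts}
\Gfv_{\gamma+\delta_y}=\Gfv_\gamma+\tfrac12D_y,\qquad\qquad \Pi_\gamma(\Gfv_\gamma\varphi)=0 .
\end{equation}
The first identity is read off \eqref{FV generator}. The second is the classical stationarity of $\Pi_\gamma$, which also follows from Lemma \ref{lemma: parts}; see Lemma \ref{app: stationarity}.

\subsection{Prediction and update for Fleming--Viot signals}

The prediction step is the following result, which is Theorem 3.3 of PRS.

\begin{theorem}\label{thm: FV}
Let the signal have generator $\Gfv_\alpha$. For all $\mm\in\Z^K$ and $t\ge0$,
\begin{equation}\label{FV propagation}
\psi_t(\Pi_{\alpha_\mm})=\sum_{\nn\le\mm}p_{\mm,\nn}(t)\,\Pi_{\alpha_\nn},
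\end{equation}
where $p_{\mm,\nn}(t)$ are the transition probabilities of the death process with rates $n_i(\theta+|\nn|-1)/2$ for the jumps $\nn\to\nn-\ee_i$. Explicitly, with $\lambda_k=k(\theta+k-1)/2$,
\begin{equation}\label{death probabilities}
p_{\mm,\nn}(t)=H(\nn;\mm)\Bigg(\prod_{j=|\nn|+1}^{|\mm|}\lambda_j\Bigg)\sum_{k=|\nn|}^{|\mm|}
\frac{e^{-\lambda_kt}}{\prod_{|\nn|\le j\le|\mm|,\,j\ne k}(\lambda_j-\lambda_k)} .
\end{equation}
\end{theorem}

\begin{proof}
Let $\varphi$ be a polynomial and $\nn\le\mm$. By \eqref{two facts}, and then by Lemma \ref{lemma: parts} with $\gamma=\alpha_{\nn-\ee_i}$,
\begin{equation}\label{key}
\begin{split}
\Pi_{\alpha_\nn}(\Gfv_\alpha\varphi)
&=\Pi_{\alpha_\nn}(\Gfv_\alpha\varphi-\Gfv_{\alpha_\nn}\varphi)
=-\frac12\sum_{i}n_i\,\Pi_{\alpha_\nn}(D_{y_i^*}\varphi)\\
&=\sum_{i:\,n_i>0}\frac{n_i(\theta+|\nn|-1)}{2}\,\big[\Pi_{\alpha_{\nn-\ee_i}}(\varphi)-\Pi_{\alpha_\nn}(\varphi)\big].
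\end{split}
\end{equation}
This is the relation required in Lemma \ref{lemma: intertwining}, with $Q$ the rate matrix of the death process.

Given $f\in C_b(\Y)$ and $k\in\N$, let $V$ be spanned by the constants and the finitely many products $\la f^{k_1},x\ra\cdots\la f^{k_l},x\ra$ with $k_j\ge1$ and $\sum_jk_j\le k$. Each term of \eqref{FV generator}, up to a scalar, merges two factors of such a product, deletes one, or leaves the product unchanged. Hence $\Gfv_\alpha V\subset V$, and by Lemma \ref{lemma: intertwining} the two sides of \eqref{FV propagation} give the same mean to $\la f,x\ra^k$. As $\la f,x\ra$ is bounded, its moments determine its law, and \eqref{FV propagation} follows. The closed form \eqref{death probabilities} is Lemma \ref{app: death}.
\end{proof}

Taking $\Y=\N$, and finitely supported $f$ in the proof, gives the result for the infinite Wright--Fisher diffusion, Theorem 3.1 of PRS.

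The update step is the conjugacy of mixtures of Dirichlet processes \citep{A74}. To make the weights explicit, let $N_i$ be the number of entries of $\yy=(y_1,\ldots,y_\ell)$ equal to $y_i^*$, and put
\begin{equation*}
L_\mm(\yy)=\prod_{i=1}^K(a_i+m_i)_{N_i},\qquad a_i=\alpha(\{y_i^*\}).
\end{equation*}

\begin{proposition}\label{prop: FV filter}
Let the signal have generator $\Gfv_\alpha$, let $\yy$ be a sample of size $\ell$ from its current state, and let $\nu=\sum_\mm w_\mm\Pi_{\alpha_\mm}$ be a finite mixture. Then, for all $t\ge0$ and almost every $\yy$,
\begin{equation*}
\psi_t(\nu)=\sum_\nn\Big(\sum_{\mm\ge\nn}w_\mm p_{\mm,\nn}(t)\Big)\Pi_{\alpha_\nn},\qquad
\phi_\yy(\nu)\propto\sum_\mm w_\mm\frac{L_\mm(\yy)}{(\theta+|\mm|)_\ell}\,\Pi_{\alpha_\mm+\delta_\yy}.
\end{equation*}
In particular, the filter started from $\Pi_\alpha$ is always a finite mixture of Dirichlet processes.
\end{proposition}

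\begin{proof}
The first formula is Theorem \ref{thm: FV} and linearity. For the second, let $\one=(1,\ldots,1)$. The $j$th factor of $U_{\alpha_\mm}$ has a density with respect to that of $U_{\alpha_\one}$. It equals $(a_i+m_i+c)/(a_i+1+c)$ at $y_i^*$, where $c$ counts the earlier occurrences of $y_i^*$ in $\yy$, and it equals $1$ off these $K$ points. Thus
\begin{equation}\label{domination}
U_{\alpha_\mm}(\d\yy)=L_\mm(\yy)\,\rho(\d\yy),\qquad \rho(\d\yy)=U_{\alpha_\one}(\d\yy)/L_\one(\yy),
\end{equation}
with $\rho$ free of $\mm$. Insert this in \eqref{DP conjugacy}, sum against $w_\mm$ and condition on $\yy$. Appending the new values in $\yy$ to the list $y_1^*,\ldots,y_K^*$ restores the form of $\nu$, so the two steps can be iterated.
\end{proof}

\section{Filtering Dawson--Watanabe processes}

\subsection{The static model: gamma random measures}\label{sec: gamma}

Let $\Gamma^b_\gamma$ be the law of the gamma random measure with shape $\gamma$ and rate $b>0$. Again we use two properties.
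\begin{itemize}
\item \emph{Laplace functional}: for $0\le f\in C_b(\Y)$,
\begin{equation}\label{gamma Laplace}
\int e^{-\la f,z\ra}\,\Gamma^b_\gamma(\d z)=e^{-\la\log(1+f/b),\gamma\ra}.
\end{equation}
\item \emph{Conjugacy} \citep{L82}: the joint law of $z\sim\Gamma_\gamma^b$ and a Poisson configuration $\yy=(y_1,\ldots,y_\ell)$ with intensity $z$, listed in random order, is
\begin{equation}\label{gamma conjugacy}
\Gamma^b_\gamma(\d z)\,\frac{e^{-|z|}}{\ell!}z^{\otimes\ell}(\d\yy)
=\frac{b^{|\gamma|}\,U_\gamma(\d\yy)}{\ell!\,(b+1)^{|\gamma|+\ell}}\,\Gamma^{b+1}_{\gamma+\delta_\yy}(\d z),\qquad \ell\ge0.
\end{equation}
\end{itemize}
The latter is the product of \eqref{DP conjugacy} for $z/|z|$ and the Poisson--gamma update for the independent total mass $|z|\sim\mathrm{Ga}(|\gamma|,b)$.

\subsection{The signal: Dawson--Watanabe process}

Fix $\beta>0$. The DW process $Z_t$ with immigration measure $\alpha$ takes values in the finite measures on $\Y$. For $\varphi(z)=F(\la f_1,z\ra,\ldots,\la f_k,z\ra)$, with $F\in C^2(\R^k)$ compactly supported, its generator is
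\begin{equation}\label{DW generator}
\Gdw\varphi(z)=\frac12\sum_{i,j}\la f_if_j,z\ra F_{ij}+\frac12\sum_i\big(\la f_i,\alpha\ra-\beta\la f_i,z\ra\big)F_i .
\end{equation}
The process is equally often defined by its Laplace functional \citep{EG93,L11}: for $0\le f\in C_b(\Y)$,
\begin{equation}\label{DW Laplace}
\E^z\big[e^{-\la f,Z_t\ra}\big]=e^{-\la v_t,z\ra-\la\log(1+c_tf),\alpha\ra},\qquad
c_t=\frac{1-e^{-\beta t/2}}{\beta},\quad v_t=\frac{e^{-\beta t/2}f}{1+c_tf}.
\end{equation}
Lemma \ref{app: Laplace} derives this from \eqref{DW generator}.

\subsection{Prediction and update for Dawson--Watanabe signals}

The prediction step is now Theorem 4.3 of PRS, with a misprint corrected as explained in Section \ref{sec: remarks}.

\begin{theorem}\label{thm: DW}
Let the signal have generator $\Gdw$. For $s,t\ge0$ put
\begin{equation*}
p(t)=\frac{\beta}{(\beta+s)e^{\beta t/2}-s},\qquad S_t=s\,p(t).
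\end{equation*}
Then, for all $\mm\in\Z^K$,
\begin{equation}\label{DW propagation}
\psi_t\big(\Gamma^{\beta+s}_{\alpha_\mm}\big)=\sum_{\nn\le\mm}\tilde p_{\mm,\nn}(t)\,\Gamma^{\beta+S_t}_{\alpha_\nn},\qquad
\tilde p_{\mm,\nn}(t)=\mathrm{Bin}\big(|\nn|;|\mm|,p(t)\big)H(\nn;\mm).
\end{equation}
\end{theorem}

\begin{proof}
Write $p=p(t)$, $b=\beta+s$ and $b'=\beta+S_t$. The definitions give $e^{-\beta t/2}/b=p/b'$ and $c_t=(1-p)/b'$, so that
\begin{equation*}
\frac{1}{1+v_t/b}=\frac{1+c_tf}{1+f/b'}=1-p+\frac{p}{1+f/b'} .
\end{equation*}
By \eqref{DW Laplace} and \eqref{gamma Laplace}, the Laplace functional of $\psi_t(\Gamma^b_{\alpha_\mm})$ at $f$ is therefore
\begin{equation*}
e^{-\la\log(1+c_tf),\alpha\ra-\la\log(1+v_t/b),\alpha_\mm\ra}
=e^{-\la\log(1+f/b'),\alpha\ra}\prod_{i=1}^K\bigg(1-p+\frac{p}{1+f(y_i^*)/b'}\bigg)^{m_i}.
\end{equation*}
Expand the powers. The term indexed by $\nn$ is the Laplace functional of $\Gamma^{b'}_{\alpha_\nn}$, multiplied by $\prod_i\binom{m_i}{n_i}p^{n_i}(1-p)^{m_i-n_i}=\tilde p_{\mm,\nn}(t)$.
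\end{proof}

\begin{proposition}\label{prop: DW filter}
Let the signal have generator $\Gdw$, let $\yy$ be a Poisson configuration with its current state as intensity, and let $\nu=\sum_\mm w_\mm\Gamma^{\beta+s}_{\alpha_\mm}$ be a finite mixture. Then, for all $t\ge0$ and almost every $\yy$,
\begin{align*}
\psi_t(\nu)&=\sum_\nn\Big(\sum_{\mm\ge\nn}w_\mm\tilde p_{\mm,\nn}(t)\Big)\Gamma^{\beta+S_t}_{\alpha_\nn},\\
\phi_\yy(\nu)&\propto\sum_\mm w_\mm L_\mm(\yy)\Big(\frac{\beta+s}{\beta+s+1}\Big)^{|\mm|}\,\Gamma^{\beta+s+1}_{\alpha_\mm+\delta_\yy}.
\end{align*}
In particular, the filter started from $\Gamma^\beta_\alpha$ is always a finite mixture of gamma random measures.
\end{proposition}

\begin{proof}
The first formula is Theorem \ref{thm: DW} and linearity. For the second, insert \eqref{domination} in \eqref{gamma conjugacy} and conclude as in Proposition \ref{prop: FV filter}.
\end{proof}

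\section{Interpretations and concluding remarks}\label{sec: remarks}

Equation \eqref{key} explains the death rates. To keep $\Pi_{\alpha_\nn}$ in equilibrium, one would need additional mutation towards $y_i^*$ at rate $n_i/2$. The signal lacks this mutation. Lemma \ref{lemma: parts} converts the deficit into the loss of one observation, with a factor $\theta+|\nn|-1$ equal to the mass of the remaining parameter. In the DW model the observations do not interact, and each is retained independently with probability $p(t)$.

Several steps of the original argument are no longer needed. For the FV process these are the projection onto Wright--Fisher diffusions, the duality computation, reversibility, and the consistency of the weights under merging of cells. For the DW process they are the duality theorem for multivariate Cox--Ingersoll--Ross processes, the one dimensional propagation result imported from \cite{PR14}, the solution of a time inhomogeneous death process, and again projection and merging.

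A reader comparing statements with the 2014 preprint will find the following differences. Two generators are misprinted there: the drift of the infinite Wright--Fisher diffusion has the opposite sign, and the DW immigration term is placed inside the integral against $z$. Our \eqref{FV generator} and \eqref{DW generator} are the operators that have the stationary laws and projections used in that paper. The binomial factor in its Theorem 4.3 is evaluated at $|\mm|-|\nn|$, whereas its proof, and the case $t=0$, require $|\nn|$ as in \eqref{DW propagation}. Finally, its DW update lets the rate depend on the number of points and reuses the FV weights. By \eqref{gamma conjugacy}, one Poisson configuration raises the rate by one, and its size is informative about $\mm$. Proposition \ref{prop: DW filter} accounts for both.

\section*{Appendix}

The three Lemmas below are classical. The first is the stationarity of the Dirichlet process; see \cite{EK93}, Section 8.

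\begin{applemma}\label{app: stationarity}
$\Pi_\gamma(\Gfv_\gamma\varphi)=0$ for every finite measure $\gamma\ne0$ and every polynomial $\varphi$.
\end{applemma}

\begin{proof}
With $\bar f_i=f_i(y)-\la f_i,x\ra$ we have $D_y^2\varphi=\sum_{i,j}\bar f_i\bar f_jF_{ij}-D_y\varphi$ and $\int D_y\varphi(x)\,x(\d y)=0$. The double sum in \eqref{FV generator} can thus be written as $\int(D_y^2\varphi-|\gamma|D_y\varphi)(x)\,x(\d y)$. By \eqref{DP conjugacy} with $\ell=1$, and Lemma \ref{lemma: parts} applied to $D_y\varphi$, its mean under $\Pi_\gamma$ is
\begin{equation*}
\frac1{|\gamma|}\int\Pi_{\gamma+\delta_y}\big(D_y^2\varphi-|\gamma|D_y\varphi\big)\,\gamma(\d y)=-\int\Pi_\gamma(D_y\varphi)\,\gamma(\d y).
\end{equation*}
This cancels the mean of the integral in \eqref{FV generator}.
\end{proof}

The second evaluates the law of the death process; see \cite{T84} and \cite{PR14}.

\begin{applemma}\label{app: death}
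The death process of Theorem \ref{thm: FV} has transition probabilities \eqref{death probabilities}.
\end{applemma}

\begin{proof}
Start with $m_i$ individuals of type $i$, and let each die at rate $(\theta+k-1)/2$ while $k$ are alive. The type counts follow the given process. By symmetry, the survivors at time $t$ form a uniform subset given their number, which yields the factor $H(\nn;\mm)$. That number leaves $k$ at rate $\lambda_k$. The probability that it equals $|\nn|$, as a function of $t$, therefore has Laplace transform
\begin{equation*}
u\mapsto\prod_{j=|\nn|+1}^{|\mm|}\lambda_j\,\prod_{j=|\nn|}^{|\mm|}\frac1{u+\lambda_j}.
\end{equation*}
The $\lambda_j$ are distinct because $\theta>0$, and partial fractions give \eqref{death probabilities}.
\end{proof}

The third links the two usual descriptions of the DW process.

\begin{applemma}\label{app: Laplace}
The process with generator \eqref{DW generator} satisfies \eqref{DW Laplace}.
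\end{applemma}

\begin{proof}
For $0\le v\in C_b(\Y)$, formula \eqref{DW generator} gives
\begin{equation*}
\Gdw e^{-\la v,z\ra}=\tfrac12\big(\la v^2+\beta v,z\ra-\la v,\alpha\ra\big)e^{-\la v,z\ra}.
\end{equation*}
Since $\la v^2,z\ra\le\|v\|_\infty\la v,z\ra$, this is bounded, and smooth cutoffs of the exponential approximate both $e^{-\la v,z\ra}$ and its image uniformly. Hence \eqref{dynkin} extends to these functions. Let $g_t(z)$ be the claimed value of the expectation in \eqref{DW Laplace}. From $\partial_tv_t=-(v_t^2+\beta v_t)/2$ and $\partial_t\log(1+c_tf)=v_t/2$ we get $\partial_tg_t=\Gdw g_t$, a bounded continuous function of $(t,z)$. Both partial derivatives of $(u,r)\mapsto P_ug_r(z)$ then equal the continuous function $P_u\Gdw g_r(z)$. So $P_ug_r(z)$ is constant along $u+r=t$, that is, $P_tg_0=g_t$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Antoniak(1974)]{A74}
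Antoniak, C.E. (1974). Mixtures of Dirichlet processes with applications to Bayesian nonparametric problems. \emph{Ann. Statist.} \textbf{2}, 1152--1174.

\bibitem[Ascolani et al.(2023)]{ALR23}
Ascolani, F., Lijoi, A. and Ruggiero, M. (2023). Smoothing distributions for conditional Fleming--Viot and Dawson--Watanabe diffusions. \emph{Bernoulli} \textbf{29}. arXiv:2204.12738.

\bibitem[Carmona et al.(1998)]{CPY98}
Carmona, P., Petit, F. and Yor, M. (1998). Beta-gamma random variables and intertwining relations between certain Markov processes. \emph{Rev. Mat. Iberoamericana} \textbf{14}, 311--367.

\bibitem[Chaleyat-Maurel and Genon-Catalot(2009)]{CG09}
Chaleyat-Maurel, M. and Genon-Catalot, V. (2009). Filtering the Wright--Fisher diffusion. \emph{ESAIM Probab. Stat.} \textbf{13}, 197--217.

\bibitem[Cuchiero et al.(2012)]{CKT12}
Cuchiero, C., Keller-Ressel, M. and Teichmann, J. (2012). Polynomial processes and their applications to mathematical finance. \emph{Finance Stoch.} \textbf{16}, 711--740.

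\bibitem[Ethier and Griffiths(1993)]{EG93}
Ethier, S.N. and Griffiths, R.C. (1993). The transition function of a measure-valued branching diffusion with immigration. In \emph{Stochastic Processes: A Festschrift in Honour of Gopinath Kallianpur}, 71--79. Springer, New York.

\bibitem[Ethier and Kurtz(1993)]{EK93}
Ethier, S.N. and Kurtz, T.G. (1993). Fleming--Viot processes in population genetics. \emph{SIAM J. Control Optim.} \textbf{31}, 345--386.

\bibitem[Ferguson(1973)]{F73}
Ferguson, T.S. (1973). A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} \textbf{1}, 209--230.

\bibitem[Gan and Ross(2021)]{GR21}
Gan, H.L. and Ross, N. (2021). Stein's method for the Poisson--Dirichlet distribution and the Ewens sampling formula, with applications to Wright--Fisher models. \emph{Ann. Appl. Probab.} \textbf{31}, 625--667.

\bibitem[Hudec(2017)]{H17}
Hudec, T. (2017). Intertwining of the Wright--Fisher diffusion. arXiv:1701.05418.

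\bibitem[Judd and Span\`o(2026)]{JS26}
Judd, N.A. and Span\`o, D. (2026). Subordinated Wright--Fisher priors. arXiv:2604.11363.

\bibitem[Last and Picker(2026)]{LP26}
Last, G. and Picker, B. (2026). Stochastic analysis for the Dirichlet--Ferguson process. arXiv:2603.07104.

\bibitem[Leijdekker and Spreij(2011)]{LS11}
Leijdekker, V. and Spreij, P. (2011). Explicit computations for a filtering problem with point process observations with applications to credit risk. \emph{Probab. Engrg. Inform. Sci.} \textbf{25}. arXiv:0802.1407.

\bibitem[Li(2011)]{L11}
Li, Z. (2011). \emph{Measure-Valued Branching Markov Processes}. Springer, Heidelberg.

\bibitem[Lo(1982)]{L82}
Lo, A.Y. (1982). Bayesian nonparametric statistical inference for Poisson point processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{59}, 55--66.

\bibitem[Miclo and Patie(2019)]{MP19}
Miclo, L. and Patie, P. (2019). On a gateway between continuous and discrete Bessel and Laguerre processes. \emph{Ann. H. Lebesgue} \textbf{2}. arXiv:1807.09445.

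\bibitem[Papaspiliopoulos and Ruggiero(2014)]{PR14}
Papaspiliopoulos, O. and Ruggiero, M. (2014). Optimal filtering and the dual process. \emph{Bernoulli} \textbf{20}, 1999--2019.

\bibitem[Papaspiliopoulos et al.(2014)]{PRS14}
Papaspiliopoulos, O., Ruggiero, M. and Span\`o, D. (2014). Filtering hidden Markov measures. arXiv:1411.4944.

\bibitem[Papaspiliopoulos et al.(2016)]{PRS16}
Papaspiliopoulos, O., Ruggiero, M. and Span\`o, D. (2016). Conjugacy properties of time-evolving Dirichlet and gamma random measures. \emph{Electron. J. Stat.} \textbf{10}. arXiv:1607.02896.

\bibitem[Rogers and Pitman(1981)]{RP81}
Rogers, L.C.G. and Pitman, J.W. (1981). Markov functions. \emph{Ann. Probab.} \textbf{9}, 573--582.

\bibitem[Sethuraman(1994)]{S94}
Sethuraman, J. (1994). A constructive definition of Dirichlet priors. \emph{Statist. Sinica} \textbf{4}, 639--650.

\bibitem[Tavar\'e(1984)]{T84}
Tavar\'e, S. (1984). Line-of-descent and genealogical processes, and their applications in population genetics models. \emph{Theoret. Popul. Biol.} \textbf{26}, 119--164.

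\end{thebibliography}

\end{document}
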